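\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\At}{\tilde A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openprob}{Open Problem}

\begin{document}
\title{The Spectral Embedding and a Short Proof of the\\ Second Eigenvalue Multiplicity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McKenzie, Rasmussen, and Srivastava that a connected
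graph of maximum degree $\Delta$ has $O(n\Delta^{7/5}/\log^{1/5-o(1)}n)$ normalized adjacency
eigenvalues near the second eigenvalue $\lambda_2$. We show that for every $\eps\ge0$ the interval
$[(1-\eps)\lambda_2,\lambda_2]$ contains at most $7\Delta n(\eps+1/\log_\Delta^2 n)^{1/5}$
eigenvalues. This implies their theorem, and improves the bound on the multiplicity of
$\lambda_2$ itself to $O(\Delta n/\log_\Delta^{2/5}n)$. The proof rests on one observation: the
norm of the spectral embedding is a nonnegative approximate eigenvector with eigenvalue less than
$1$, and such a vector must be small. It uses only the spectral theorem and the Cauchy--Schwarz
inequality.
\end{abstract}
\tableofcontents

\section{Introduction}
The top eigenvalue of a connected graph is simple, and it is natural to ask how large the
multiplicity of the next one can be. Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} showed, as a
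step in their solution of the equiangular lines problem, that it is $O(n/\log\log n)$ for the
adjacency matrix of a graph of bounded degree. McKenzie, Rasmussen, and Srivastava \cite{MRS}
obtained a much stronger bound for the normalized adjacency matrix $\At:=D^{-1/2}AD^{-1/2}$. Write
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ for the eigenvalues of $\At$, and $m_G(I)$ for the
number of them that lie in $I$. Multiedges and self-loops are permitted.

\begin{theorem}[{\cite[Theorem 1.2]{MRS}}]\label{thm:mrs}
Every connected $n$-vertex graph $G$ of maximum degree $\Delta$ satisfies\footnote{The notation
$\Ot(\cdot)$ hides powers of $\log\log n$.}
\begin{equation}\label{eqn:mrs}
m_G\left(\left[\left(1-\frac{\log\log_\Delta n}{\log_\Delta n}\right)\lambda_2,\lambda_2\right]\right)
=\Ot\left(n\cdot\frac{\Delta^{7/5}}{\log^{1/5}n}\right).
\end{equation}
\end{theorem}

Their proof has several stages. Electrical flows and hitting times give a lower bound on a boundary
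entry of the Perron vector of a submatrix. An iterated perturbation argument and a count of
connected subgraphs then show that most closed walks have large support. Finally, random vertex
deletion, the trace method, and Cauchy interlacing convert this into \eqref{eqn:mrs}.

In this note we give a direct proof which needs none of these stages, and which yields somewhat
more. Let $\vol(V)\le\Delta n$ be the sum of the degrees.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and all degrees at most $\Delta$, where
$\Delta\ge2$. Then for every $\eps\ge0$,
\begin{equation}\label{eqn:main}
m_G\big([(1-\eps)\lambda_2,\lambda_2]\big)\le
7\,\vol(V)\left(\eps+\frac{1}{\log_\Delta^2n}\right)^{1/5}.
\end{equation}
\end{theorem}

To deduce Theorem \ref{thm:mrs}, put $L=\log_\Delta n$. If $L\le3$ then $\Delta\ge n^{1/3}$ and
\eqref{eqn:mrs} is trivial. Otherwise $\eps:=(\log L)/L$ is at least $L^{-2}$, and
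\eqref{eqn:main} bounds the left side of \eqref{eqn:mrs} by
\[
7\Delta n\left(\frac{2\log L}{L}\right)^{1/5}
=O\left(n\cdot\frac{\Delta\,(\log\Delta\cdot\log\log n)^{1/5}}{\log^{1/5}n}\right).
\]
This suffices because $\Delta\log^{1/5}\Delta\le\Delta^{7/5}$. Taking $\eps=0$ instead shows that
$\lambda_2$ has multiplicity $O(\Delta n/\log_\Delta^{2/5}n)$, which doubles the exponent of the
logarithm in \eqref{eqn:mrs}.

The proof studies a single function on the vertices. Set $\mu:=(1-\eps)\lambda_2$, let $U$ be the
span of the eigenvectors of $\At$ with eigenvalues in $[\mu,\lambda_2]$, and let $\Pi$ be the
orthogonal projection onto $U$. The map $x\mapsto\Pi e_x$ is known as the \emph{spectral embedding},
and we consider its norm
\[
h(x):=\|\Pi e_x\|,\qquad\text{which satisfies}\qquad
\sum_{x\in V}h(x)^2=\dim U=m_G([\mu,\lambda_2]).
\]
The main ingredient is that $h$ nearly solves the eigenvector equation at every vertex.

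\begin{theorem}\label{thm:approx}
Let $G$ be as in Theorem \ref{thm:main}. Suppose that $R\ge1$ is an integer with
$\Delta^{7R}\le n$, and that $\eta:=\eps+2/R^2\le1$. Then $\lambda_2>0$, and every vertex $x$, of
degree $d_x$, satisfies
\begin{equation}\label{eqn:approx}
\big|(\At h)(x)-\mu h(x)\big|\le3\lambda_2\sqrt{\eta\,d_x}.
\end{equation}
\end{theorem}

An exact eigenvector with eigenvalue $\mu<1$ is orthogonal to the positive top eigenvector, so it
cannot be nonnegative. In the same way, \eqref{eqn:approx} forces $h$ to be small on average unless
$\mu$ is close to $1$. When $\mu$ is close to $1$, the vectors in $U$ vary slowly, and $h$ is small
everywhere.

We prove Theorem \ref{thm:approx} in Section \ref{sec:embedding} and Theorem \ref{thm:main} in
Section \ref{sec:mult}. These two sections are the entire proof. Section \ref{sec:examples} shows
that the exponent $1/5$ in \eqref{eqn:main} cannot be raised above $1/3$, and Section
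\ref{sec:open} lists some questions.

\begin{remark}
The results of \cite{MRS} on closed walks and on Perron vectors are of interest in their own right.
We bypass them and do not reprove them.
\end{remark}

\subsection{Higher degree regular graphs}
A second bound is given in \cite[Theorem 1.7]{MRS} for simple $d$-regular graphs. The number of
eigenvalues in the interval of \eqref{eqn:mrs} is $\Ot(n/d)$ if $d=o(\log^{1/4}n)$, and
$\Ot(n\log^{1/2}d/\log^{1/4}n)$ if $d=\Omega(\log^{1/4}n)$. Theorem \ref{thm:approx} also gives a
stronger form of this result.

\begin{theorem}\label{thm:highdeg}
If $G$ is simple, connected, and $d$-regular with $d\ge2$, then for every $\eps\ge0$,
\[
m_G\big([(1-\eps)\lambda_2,\lambda_2]\big)\le
\max\left\{\frac{4n}{d},\ 240\,n\left(\eps+\frac1{\log_d^2n}\right)^{1/2}\right\}.
\]
\end{theorem}

For the interval of \eqref{eqn:mrs} this is $\Ot(n/d+n\log^{1/2}d/\log^{1/2}n)$, which implies both
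cases above. The proof takes a few lines and is in Appendix \ref{sec:highdeg}.

\subsection{Related work}

\paragraph{Eigenvalue Multiplicity.}
The closest earlier work is \cite{MRS}, and we know of no other proof of Theorem \ref{thm:mrs}. The
scheme of deleting vertices, bounding a trace, and interlacing originates in \cite{JTYZZ}. Fraczyk,
Hayes, Sudan, and Zhao \cite{FHSZ} extended it to unimodular random graphs. Balla and Buci\'c
\cite{BB} refined it for the unnormalized adjacency matrix, and improved the high degree bound of
\cite{MRS} without assuming regularity. From this line of work we keep one idea, already present in
\cite{JTYZZ}: the spectral radius of a small ball is essentially at most $\lambda_2$ (Lemma
\ref{lem:ball}).

\paragraph{Spectral Embedding.}
The embedding is the main tool in the higher order Cheeger inequalities of \cite{LRTV,LOT}. Lyons
and Oveis Gharan \cite{LO} bounded its norm in order to count eigenvalues near $1$. Lemma
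\ref{lem:sup} is a version of one of their estimates, and we include its short proof. Such
estimates lose their force when $\lambda_2$ is far from $1$, which is the range that Theorem
\ref{thm:approx} handles.

\paragraph{Cutoff Functions.}
Identity \eqref{eqn:ims} is a discrete form of the IMS localization formula for Schr\"odinger
operators (see \cite[Chapter 3]{CFKS}). Cutoff inequalities of this kind were used by Lee and
Makarychev \cite{LM} to bound multiplicities under a volume doubling hypothesis. It is classical
that passing to a pointwise norm does not increase energy, as in the variational proof of the
Perron--Frobenius theorem. What appears to be new here is the combination of these facts in Theorem
\ref{thm:approx}, and its use to bound multiplicity.

\subsection{Notation}

\paragraph{Graphs.}
The adjacency matrix $A$ is symmetric with nonnegative integer entries, $d_x:=\sum_yA_{xy}$ is the
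degree of $x$, and $D$ is the diagonal matrix of degrees. For $S\subseteq V$ let
$\vol(S):=\sum_{x\in S}d_x$. We write $B(x,r)$ for the set of vertices at distance at most $r$ from
$x$.

\paragraph{Vectors.}
Vectors are functions on $V$, and are multiplied pointwise. The Euclidean norm is $\|\cdot\|$, and
$e_x$ is the indicator of $x$. The spectrum of $\At$ lies in $[-1,1]$, and its top unit eigenvector
is $\phi(x):=\sqrt{d_x/\vol(V)}$. Since $G$ is connected we have $\lambda_2<1$, so $U\perp\phi$.

\paragraph{The Embedding.}
The symbols $\mu$, $U$, $\Pi$, and $h$ keep the meanings given above. Every $f\in U$ satisfies
$f(x)=f^T\Pi e_x$. Hence $h(x)$ is the largest value of $f(x)$ over $f\in U$ with $\|f\|\le1$, and
in particular $h(x)\le1$.

\section{Norm of the Spectral Embedding}\label{sec:embedding}
This section proves Theorem \ref{thm:approx}, whose hypotheses we assume throughout. We first note
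that a vector supported on a small ball is nearly orthogonal to $\phi$. Put
$\rho:=(1+R^{-2})\lambda_2$.

\begin{lemma}[Small Balls]\label{lem:ball}
We have $\lambda_2>0$, and $g^T\At g\le\rho\|g\|^2$ for every $g$ supported on a ball $B$ of radius
$R+1$.
\end{lemma}

\begin{proof}
We have $\vol(B)\le\Delta^{R+3}$ and $\vol(V)\ge n\ge\Delta^{3R+4}\ge4R^2\Delta^{R+4}$. By
Cauchy--Schwarz, $(g^T\phi)^2\le\|g\|^2\vol(B)/\vol(V)\le\|g\|^2/(4\Delta R^2)$. Therefore
\begin{equation}\label{eqn:ball}
g^T\At g\le\lambda_2\|g\|^2+(1-\lambda_2)(g^T\phi)^2
\le\left(\lambda_2+\frac1{2\Delta R^2}\right)\|g\|^2.
\end{equation}
If $y\ne z$ are adjacent, then $g=e_y+e_z$ has $g^T\At g\ge\|g\|^2/\Delta$, so \eqref{eqn:ball}
gives $\lambda_2\ge1/(2\Delta)$. The last factor in parentheses in \eqref{eqn:ball} is thus at most
$\rho$.
\end{proof}

The lemma says that $M:=\rho I-\At$ is positive semidefinite on vectors supported on a ball. Call
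$g^TMg$ the \emph{energy} of $g$. The plan is as follows. First, a unit vector in $U$ still has
small energy after it is cut off to a ball around $x$. Second, on $B(x,1)$ the function $h$ is the
pointwise norm of at most $d_x+1$ such vectors, so it agrees there with a vector of small energy.
Third, a vector of small energy for a positive semidefinite form is nearly in its kernel.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Fix $x$ and let $B:=B(x,R+1)$. Note that $\rho\le2\lambda_2$ and
$\rho-\mu=(\eps+R^{-2})\lambda_2$.

\medskip\noindent\emph{Step 1.}
Let $\chi(y)$ equal $1$ if $\dist(x,y)\le1$, equal $0$ if $\dist(x,y)\ge R+1$, and equal
$(R+1-\dist(x,y))/R$ otherwise. For adjacent $y,z$, the difference $|\chi(y)-\chi(z)|$ is at most
$1/R$, and it vanishes unless $y,z\in B$. Expanding the square shows that every vector $f$
satisfies
\begin{equation}\label{eqn:ims}
(\chi f)^TM(\chi f)=(\chi^2f)^TMf+\frac12\sum_{y,z}\At_{yz}\big(\chi(y)-\chi(z)\big)^2f(y)f(z).
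\end{equation}
Let $f\in U$ be a unit vector. The first term on the right is at most $\|Mf\|\le\rho-\mu$. The
second is at most $\rho/(2R^2)$, by Lemma \ref{lem:ball} applied to the restriction of $|f|$ to $B$.
Hence
\begin{equation}\label{eqn:energy}
(\chi f)^TM(\chi f)\le\eta\lambda_2.
\end{equation}

\noindent\emph{Step 2.}
Let $f_1,\dots,f_r\in U$ be an orthonormal basis of the span of $\{\Pi e_y:y\in B(x,1)\}$, so that
$r\le d_x+1\le2d_x$. Define
\[
g(y):=\chi(y)\Big(\sum_{i=1}^rf_i(y)^2\Big)^{1/2}.
\]
For $y\in B(x,1)$, the numbers $f_i(y)=f_i^T\Pi e_y$ are the coordinates of $\Pi e_y$ in this basis.
Thus $g=h$ on $B(x,1)$. Moreover $\|g\|^2=\sum_i\|\chi f_i\|^2$, and
$g(y)g(z)\ge\sum_i(\chi f_i)(y)\,(\chi f_i)(z)$ for all $y,z$ by Cauchy--Schwarz. Since $\At$ has
nonnegative entries, \eqref{eqn:energy} gives
\[
g^TMg\le\sum_{i=1}^r(\chi f_i)^TM(\chi f_i)\le2d_x\eta\lambda_2.
\]

\noindent\emph{Step 3.}
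Both $e_x$ and $g$ are supported on $B$, where $M$ is positive semidefinite by Lemma
\ref{lem:ball}. The Cauchy--Schwarz inequality for this form yields
\[
(e_x^TMg)^2\le(e_x^TMe_x)(g^TMg)\le\rho\cdot2d_x\eta\lambda_2\le4\lambda_2^2\,\eta d_x.
\]
Because $g=h$ on $B(x,1)$, we have $e_x^TMg=\rho h(x)-(\At h)(x)$. Finally, replacing $\rho$ by
$\mu$ changes this quantity by $(\rho-\mu)h(x)\le\eta\lambda_2\le\lambda_2\sqrt{\eta d_x}$, and
\eqref{eqn:approx} follows.
\end{proof}

\begin{corollary}[Average Bound]\label{cor:avg}
Under the hypotheses of Theorem \ref{thm:approx},
\[
(1-\mu)\sum_{x\in V}\sqrt{d_x}\,h(x)\le3\lambda_2\sqrt{\eta}\,\vol(V).
\]
\end{corollary}

\begin{proof}
Multiply \eqref{eqn:approx} by $\sqrt{d_x}$ and sum over $x$. Since $\At$ is symmetric and
$\At\phi=\phi$, we have $\sum_x\sqrt{d_x}\,(\At h)(x)=\sum_x\sqrt{d_x}\,h(x)$.
\end{proof}

\section{Bound on Eigenvalue Multiplicity}\label{sec:mult}
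Corollary \ref{cor:avg} is weak when $\mu$ is near $1$. The following standard estimate (cf.\
\cite{LO}) is strong in exactly that case.

\begin{lemma}[Pointwise Bound]\label{lem:sup}
If $\lambda_2>0$, then every vertex $x$ satisfies $h(x)^2\le d_x\sqrt{2(1-\mu)}$.
\end{lemma}

\begin{proof}
Choose a unit vector $f\in U$ with $f(x)=h(x)$, and let $u:=D^{-1/2}f$. Then
\[
\sum_yd_yu(y)^2=1\qquad\text{and}\qquad
\sum_{yz\in E}\big(u(y)-u(z)\big)^2=f^T(I-\At)f\le1-\mu.
\]
Since $f\perp\phi$, there is a path $P$ from $x$ to a vertex where $u\le0$. The function $u|u|$
drops by at least $u(x)^2$ along $P$, and $\big|a|a|-b|b|\big|\le|a-b|(|a|+|b|)$ for all real $a,b$.
By Cauchy--Schwarz,
\[
\frac{h(x)^2}{d_x}=u(x)^2\le\sum_{yz\in P}|u(y)-u(z)|\big(|u(y)|+|u(z)|\big)
\le\sqrt{1-\mu}\,\Big(2\sum_yd_yu(y)^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m:=m_G([\mu,\lambda_2])$, $L:=\log_\Delta n$, and $\sigma:=\eps+L^{-2}$. We may assume
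$\sigma<7^{-5}$, as otherwise the right side of \eqref{eqn:main} is at least $n$. Then $L>7$, and
$R:=\lfloor L/7\rfloor\ge L/14$ satisfies
\begin{equation}\label{eqn:params}
R\ge1,\qquad\Delta^{7R}\le n,\qquad\eta=\eps+2/R^2\le392\,\sigma<1.
\end{equation}
So Theorem \ref{thm:approx} applies. Consider the maximum and the degree-weighted average of
$h(x)/\sqrt{d_x}$, namely
\[
t:=\max_x\frac{h(x)}{\sqrt{d_x}}\qquad\text{and}\qquad
a:=\frac1{\vol(V)}\sum_x\sqrt{d_x}\,h(x).
\]
Then $a\le t$ and $m=\sum_xh(x)^2\le ta\,\vol(V)$. Lemma \ref{lem:sup} gives $t^4\le2(1-\mu)$, and
Corollary \ref{cor:avg} gives $(1-\mu)a\le3\sqrt\eta$. Therefore
\[
\left(\frac m{\vol(V)}\right)^5\le t^5a^5\le t^8a^2\le4(1-\mu)^2a^2\le36\,\eta
\le14112\,\sigma\le7^5\sigma.\qedhere
\]
\end{proof}

\begin{remark}[Expanders]
Using $t\le1$ in place of Lemma \ref{lem:sup} gives $m\le3\sqrt\eta\,\vol(V)/(1-\lambda_2)$. For
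bounded degree and a constant spectral gap, $\lambda_2$ therefore has multiplicity $O(n/\log n)$.
\end{remark}

\section{Examples}\label{sec:examples}
It is shown in \cite{MRS} that bipartite Ramanujan graphs have $\Omega(n/\log^{3/2}n)$ eigenvalues
in a window of relative width $O(\log\log n/\log n)$ below $\lambda_2$. Attaching paths to these
graphs produces many more. This section is not used in the proofs of the upper bounds.

Let $X$ be a connected $3$-regular graph on $N$ vertices whose second adjacency eigenvalue is at
most $2\sqrt2$. Such graphs exist for infinitely many $N$ by \cite{MSS}. Form $G$ by attaching a
path with $\ell\ge8$ edges to every vertex of $X$. Then $G$ has $n=(\ell+1)N$ vertices and maximum
degree $4$.

\begin{prop}
The graph $G$ satisfies $m_G([(1-50/\ell^3)\lambda_2,\lambda_2])\ge N-1$.
\end{prop}

\begin{proof}
Label the path at $v$ by $(v,0),\dots,(v,\ell)$, where $(v,0)$ is the leaf. We work with $D^{-1}A$,
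which is similar to $\At$. Fix an eigenbasis of the adjacency matrix of $X$. For each basis vector
$w$, with eigenvalue $\alpha$, the functions $(v,j)\mapsto w(v)p(j)$ form an invariant subspace, and
$\R^V$ is the direct sum of these subspaces. For an eigenvalue $\cos\theta$, the eigenvector
equations at $j<\ell$ force $p(j)=p(0)\cos j\theta$. The equation at $j=\ell$ then reads
\begin{equation}\label{eqn:secular}
(3\cos\theta-\alpha)\cos\ell\theta=\sin\theta\sin\ell\theta.
\end{equation}

Let $\theta_0:=\pi/(2\ell)$. For $\alpha=3$, the only root of \eqref{eqn:secular} in $[0,\theta_0]$
is $0$, which gives $\lambda_1$. For each of the other $N-1$ basis vectors,
$3\cos\theta-\alpha\ge1/10$ on $[0,\theta_0]$, and comparing the two sides of \eqref{eqn:secular} at
the endpoints shows that this interval contains a root. Every such root satisfies
\[
\tfrac2\pi\,\ell(\theta_0-\theta)\le\cos\ell\theta\le10\,\theta_0,\qquad\text{so}\qquad
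\cos\theta-\cos\theta_0\le\theta_0(\theta_0-\theta)\le40/\ell^3.
\]
Thus $\cos\theta_0\le\lambda_N\le\lambda_2\le\cos\theta_0+40/\ell^3$. The claim follows since
$\lambda_2\ge\cos\theta_0>4/5$.
\end{proof}

With $\ell$ fixed and $N\to\infty$, the interval with $\eps=50/\ell^3$ contains
$\Omega(n\eps^{1/3})$ eigenvalues. With $\ell=\lceil\log^{1/3}N\rceil$, the interval of
\eqref{eqn:mrs} contains $\Omega(n/\log^{1/3}n)$ eigenvalues. So the exponent $1/5$ cannot be raised
above $1/3$ in either Theorem \ref{thm:mrs} or Theorem \ref{thm:main}.

\section{Open Problems}\label{sec:open}

\subsection*{The Exponent for Intervals}
Theorem \ref{thm:approx} is proved one vertex at a time, and it may be wasteful to allow the worst
error at all vertices at once.

\begin{openprob}
What is the supremum of those $c$ for which
$m_G([(1-\eps)\lambda_2,\lambda_2])=O_\Delta\big(n(\eps+1/\log^2n)^c\big)$ holds for all connected
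graphs of maximum degree $\Delta$ and all $\eps\ge0$? For $\Delta\ge4$ it lies in $[1/5,1/3]$.
\end{openprob}

\subsection*{Exact Multiplicity}
Our argument only examines balls of radius $O(\log n)$, so it treats $\lambda_2$ and the eigenvalues
within $1/\log^2n$ of it alike. The largest multiplicity we know of in bounded degree is about
$\sqrt{n/\log n}$, obtained for the adjacency matrix in \cite{HSZZ}. The following question,
versions of which appear in \cite{JTYZZ,MRS}, therefore seems to need a different method.

\begin{openprob}
For fixed $d$, is there a $c>0$ such that $\lambda_2$ has multiplicity $O(n^{1-c})$ in every
connected $d$-regular graph?
\end{openprob}

\appendix
\section{Proof for high degree regular graphs}\label{sec:highdeg}
The only change from Section \ref{sec:mult} is a different pointwise bound on $h$.

\begin{proof}[Proof of Theorem \ref{thm:highdeg}]
Take $\Delta=d$ and define $m$, $\sigma$, $R$, and $\eta$ as in the proof of Theorem
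\ref{thm:main}. We may assume $240\sqrt\sigma<1$. Then $\sigma<7^{-5}$, so \eqref{eqn:params} holds
and $\mu\ge\lambda_2/2>0$. Since $\Pi$ commutes with $\At$ and $G$ is simple,
\[
\mu h(x)\le\|\At\,\Pi e_x\|\le\|\At e_x\|=1/\sqrt d.
\]
If $\mu\ge1/2$, this gives $m=\sum_xh(x)^2\le4n/d$. If $\mu<1/2$, then Corollary \ref{cor:avg} gives
$\sum_xh(x)\le6\lambda_2\sqrt{\eta d}\,n$, and hence
\[
m\le\frac1{\mu\sqrt d}\sum_xh(x)\le12\sqrt\eta\,n\le240\sqrt\sigma\,n.\qedhere
\]
\end{proof}

\end{document}
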